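\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A marriage theorem for representations of tame quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

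\begin{abstract}
M\"ollenhoff and Reineke gave a numerical criterion for some power $N^r$ of a representation to embed in $M^r$, and left open whether one can take $r=1$ for Dynkin quivers. We prove that one can, over an algebraically closed field, for all Dynkin and Euclidean quivers and for no other connected acyclic quiver. We prove the same for representations without regular summands over every acyclic quiver. In these cases an embedding exists exactly when a linear form of Hall's marriage condition holds. The proof uses the Auslander-Reiten translate and reflection functors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A module over a finite dimensional algebra is determined by the dimensions of the spaces of morphisms into it. It is natural to ask whether the same numbers decide when one module embeds in another. For equioriented quivers of type $A$ they do, and this fact underlies the stability theory of persistent homology. This paper determines the acyclic quivers for which the natural numerical test is sufficient.

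\subsection*{Embeddings of persistence modules}
A monomorphism of classical persistence modules induces an injection of barcodes, sending each bar to one that is at least as long and has the same right endpoint \cite{BL}. Conversely, such an injection gives a monomorphism. The existence of an embedding is therefore a matching problem.

Broomhead and Pirashvili \cite{BP} carry matching arguments over to quivers of type $\tilde A$. Their idea is to let the inverse Auslander-Reiten translate $\tau^{-1}$ take the place of the shift, and to let a mesh morphism $M\to\tau^{-1}M$ take the place of the transition map. They treat the non-regular components with Hall's theorem and the tubes by counting summands, and obtain an isometry theorem. Their count gives a necessary condition for an embedding within a tube, and we study the general embedding problem. A matching of summands is no longer enough here, since an indecomposable module can embed in a direct sum without embedding in any one summand.

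\subsection*{The saturation problem}
Let $N,M$ be representations of a quiver $Q$, and write $\hom$ for $\dim\Hom$. Consider the following statements.
\begin{enumerate}
\item[(E1)] $N$ embeds in $M$.
\item[(E2)] $N^r$ embeds in $M^r$ for some $r\geq1$.
\item[(E3)] For each vertex $i$ and each subspace $Z\subseteq N_i$, the spaces $f_i(Z)$ with $f\in\Hom(N,M)$ together span a space of dimension at least $\dim Z$.
\item[(E4)] For each epimorphism $A\to B$ of representations,
\[\hom(A,N)-\hom(B,N)\leq\hom(A,M)-\hom(B,M).\]
\end{enumerate}
Statement (E3) is Hall's condition, with subspaces in place of subsets. M\"ollenhoff and Reineke \cite{MR} proved that (E2) is equivalent to the numerical criterion (E4), for any finite dimensional algebra over an algebraically closed field. The \emph{saturation problem} asks when (E2) implies (E1). They observed that it does for equioriented quivers of type $A$ and that it does not in general, and they left the Dynkin case open. We know of no later solution. Our main result settles that case and goes on to all acyclic quivers.

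\begin{theorem*}[Theorem~\ref{main}]
Let $Q$ be a connected acyclic quiver over an algebraically closed field. Suppose that $Q$ is Dynkin or Euclidean, or that neither $N$ nor $M$ has a regular summand. Then \textup{(E1)--(E4)} are equivalent. If $Q$ is wild, then some pair $N,M$ satisfies \textup{(E2)--(E4)} but not \textup{(E1)}.
\end{theorem*}

For Dynkin and Euclidean quivers we prove more. For any objects $X,Y,T$ of the derived category, the largest rank of a map $\Hom(T,X)\to\Hom(T,Y)$ induced by a morphism $X\to Y$ is multiplied by $r$ when $X,Y$ are replaced by $X^r,Y^r$. In the Dynkin case we compute this rank by an explicit recursion. It also follows that embeddings over tame quivers can be detected in deterministic polynomial time.

\subsection*{Other related work}
For the Kronecker quiver the embedding problem belongs to the theory of matrix pencils. Criteria appear in the work of Han \cite{Han} and of Sz\'ant\'o and Sz\"oll\H{o}si \cite{SzSz}, and in Dodig's solution of the row and column completion problem \cite{Dodig}. Crawley-Boevey \cite{CB} proved an asymptotic formula for morphisms from a fixed representation to a general one. Both that formula and the theorem of \cite{MR} are closely related to the theory of non-commutative rank \cite{FR,IQS}. For arbitrary algebras, finding an injective homomorphism is as hard as the general problem of maximising rank in a space of matrices \cite{IKS}.

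The families of representations with a flag that we use were studied by Reineke \cite{Reineke}, and reflection functors were applied to such flags by Wolf \cite{Wolf}. We prove what we need about them directly.

\subsection*{Structure of the paper}
Sections~\ref{prelim} and~\ref{derived} collect background on quivers and derived categories. Section~\ref{flags} studies three operations on representations with a flag. Section~\ref{nonreg} uses them to prove saturation for non-regular modules, which includes the Dynkin case. Section~\ref{reg} treats morphisms to regular modules, and Section~\ref{euclid} completes the proof. Section~\ref{compare} relates the result to earlier criteria, and Section~\ref{examples} gives examples.

\section{Preliminaries from representation theory}\label{prelim}

Throughout, $\kk$ is an algebraically closed field and $Q$ is a connected acyclic quiver with $n$ vertices. Representations are finite dimensional and are also called modules. We write $P_i$ and $S_i$ for the indecomposable projective and the simple module at $i$, and $D$ for vector space duality. A property holds for a \emph{general} point of an irreducible variety if it holds on a dense open subset. Standard facts can be found in \cite{ASS,SS}.

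A module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$, or equivalently if its orbit is open in the space of representations with its dimension vector. A rigid module is thus determined by its dimension vector, and it minimises $\hom(T,-)$ among modules with that dimension vector. We also use Auslander's theorem: an object of a Hom-finite abelian category is determined by the numbers $\hom(T,-)$, and also by the numbers $\hom(-,T)$ \cite{Bongartz}.

\subsection{The components}
If $Q$ is not Dynkin, the indecomposable modules fall into the preprojective, regular and preinjective classes $\mathcal P,\mathcal R,\mathcal I$. We have
\[\Hom(\mathcal R,\mathcal P)=\Hom(\mathcal I,\mathcal P)=\Hom(\mathcal I,\mathcal R)=0,\qquad
\Ext^1(\mathcal P,\mathcal R)=\Ext^1(\mathcal P,\mathcal I)=\Ext^1(\mathcal R,\mathcal I)=0.\]
Submodules of preprojective modules are preprojective. The modules in $\mathcal P$ and $\mathcal I$ are rigid, and there are finitely many of each dimension.

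Suppose $Q$ is Euclidean. The regular modules then form an exact abelian subcategory, closed under extensions. It splits into $\tau$-stable \emph{tubes}, with no morphisms or extensions between different tubes. Each tube is equivalent to the category of nilpotent representations of an oriented cycle, and its simple objects are called \emph{quasi-simple}. All but finitely many tubes are \emph{homogeneous}, meaning that the cycle has length one. Their quasi-simples all have the same dimension vector $\delta$, and each receives a non-zero map from every non-zero preprojective module.

The following is the Euclidean case of the canonical decomposition \cite{Kac,Schofield}.

\begin{theorem}[Kac, Schofield]\label{kac}
Let $Q$ be Euclidean and let $\gamma$ be a dimension vector. There are a rigid module $C$ and an integer $g\geq0$ with the following property. For every $r\geq1$, a general representation of dimension $r\gamma$ is the direct sum of $C^r$ and $rg$ quasi-simples from distinct homogeneous tubes. These tubes avoid any finite set of tubes given in advance.
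\end{theorem}

\subsection{Hall's condition}
Let $\mathcal L$ be a space of linear maps $V\to W$. By \cite{FR,IQS}, the space $\mathcal L\otimes M_r(\kk)$ contains an injective map for some $r$ if and only if $\dim\mathcal LZ\geq\dim Z$ for all subspaces $Z\subseteq V$. This gives the theorem of \cite{MR} in the form we need.

\begin{lemma}\label{numerical}
For any $Q$, statements \textup{(E2)}, \textup{(E3)} and \textup{(E4)} are equivalent.
\end{lemma}
\begin{proof}
If $K$ is the kernel of $A\to B$, then $\hom(A,N)-\hom(B,N)$ is the dimension of the image of $\Hom(A,N)\to\Hom(K,N)$. This is additive in $N$ and does not decrease along monomorphisms. So (E2) implies (E4).

Let $z_1,\dots,z_k$ be a basis of $Z\subseteq N_i$. Take $A=N^k$, and let $K$ be the submodule generated by $(z_1,\dots,z_k)$. The image of $\Hom(A,M)\to\Hom(K,M)\subseteq M_i$ is the span of the spaces $f_i(Z)$. The corresponding image for $N$ contains $Z$. So (E4) implies (E3).

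Given (E3), for each vertex $i$ there is an $r_i$ and a morphism $N^{r_i}\to M^{r_i}$ that is injective at $i$. If $r$ is a common multiple of the $r_i$, a general morphism $N^r\to M^r$ is injective at every vertex.
\end{proof}

\section{Preliminaries on derived categories}\label{derived}

Let $\cD=D^b(\rep Q)$. Every object is a sum of shifts of modules. The Auslander-Reiten translate $\tau$ is an autoequivalence of $\cD$, and
\begin{equation}\label{serre}
\Hom(A,B[1])\cong D\Hom(B,\tau A).
\end{equation}
We refer to \cite{Happel} for these facts and for derived reflection functors.

\subsection{Ranks and cones}
\begin{definition}
For $X,Y,T\in\cD$, let $\rho_T(X,Y)$ be the maximum of $\rk\Hom(T,f)$ over $f\in\Hom(X,Y)$. The triple $(X,Y,T)$ is \emph{saturated} if $\rho_T(X^r,Y^r)=r\rho_T(X,Y)$ for all $r\geq1$.
\end{definition}

The maximum is attained by a general $f$, so $\rho_T$ is additive in $T$. Diagonal morphisms show that $\rho_T(X^r,Y^r)\geq r\rho_T(X,Y)$ always holds. Since $\Hom(P_i,f)=f_i$ for a morphism of modules,
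\begin{equation}\label{reduce}
\text{(E2) implies (E1) whenever all the triples $(N,M,P_i)$ are saturated.}
\end{equation}
The long exact sequence of a triangle gives
\begin{equation}\label{les}
\hom(T,\cone f)=\hom(T,Y)+\hom(T,X[1])-\rk\Hom(T,f)-\rk\Hom(T[-1],f).
\end{equation}
Thus $\hom(T,\cone f)$ is minimal for general $f$, and so is $\hom(\cone f,T)$. Suppose only finitely many isomorphism classes occur as cones of morphisms $X\to Y$. Then one of them occurs on a dense set, and it minimises both numbers for every $T$. We call it the \emph{general cone}.

The next lemma lets us form cones one summand at a time.

\begin{lemma}\label{eliminate}
\begin{enumerate}
\item Let $\Hom(Y_1,Y_2[1])=0$. Fix $f_1\colon X\to Y_1$ and put $X'=\cone(f_1)[-1]$. Then $\Hom(X,Y_2)\to\Hom(X',Y_2)$ is surjective. The cone of $(f_1,f_2)\colon X\to Y_1\oplus Y_2$ is the cone of the composite $X'\to X\xrightarrow{f_2}Y_2$.
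\item Let $\Hom(X_2,X_1[1])=0$. Fix $f_1\colon X_1\to Y$ and put $Y'=\cone(f_1)$. Then $\Hom(X_2,Y)\to\Hom(X_2,Y')$ is surjective. The cone of $(f_1,f_2)\colon X_1\oplus X_2\to Y$ is the cone of the composite $X_2\xrightarrow{f_2}Y\to Y'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For surjectivity in (1), apply $\Hom(-,Y_2)$ to the triangle $Y_1[-1]\to X'\to X\to Y_1$. For the cone, apply the octahedral axiom to $X\to Y_1\oplus Y_2\to Y_1$. Part (2) is dual.
\end{proof}

We will use two simple facts about density. The preimage of a dense set under a surjective linear map is dense. A subset of a product of vector spaces is dense if its fibres over a dense subset of the first factor are dense.

\subsection{The translate as a shift}
Number the vertices so that every arrow goes from a smaller number to a larger one, and put
\[U_{i+qn}=\tau^{q+1}P_i\qquad(1\leq i\leq n,\ q\in\mathbb Z).\]
These objects are pairwise non-isomorphic, and $\tau U_m=U_{m+n}$. Let $\cV$ be the set of all $U_m$. If $Q$ is Dynkin, $\cV$ contains every indecomposable object of $\cD$. Otherwise $\cV=\mathcal P\cup\mathcal I[-1]$. The index $m$ will serve as our induction parameter.

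Let $i(m)$ be the vertex congruent to $m$ modulo $n$. Put $Q_0=Q$. For $m\geq1$, the vertex $i(m)$ is a source of $Q_{m-1}$, and we obtain $Q_m$ by reversing the arrows at it. The derived reflection functors identify $\rep Q_m$ with a heart $\cH_m\subset\cD$, with two properties.
\begin{enumerate}
\item[(S1)] $U_m$ is the simple projective object of $\cH_m$ at the sink $i(m)$.
\item[(S2)] Let $V\in\cH_{m-1}$ and $i=i(m)$, and let $\varphi\colon V_i\to\bigoplus_{i\to l}V_l$ be the map given by the arrows. Then $V\cong\sigma_iV\oplus U_m^c[1]$ in $\cD$. Here $c=\dim\ker\varphi$, and the reflection $\sigma_iV\in\cH_m$ is obtained by replacing $V_i$ with the cokernel of $\varphi$.
\end{enumerate}
It follows, after applying a power of $\tau$ if necessary, that
\begin{equation}\label{directed}
\Hom(U_a,U_m)=0\quad\text{and}\quad\Hom(U_m,U_a[1])=0\qquad\text{for }a<m.
\end{equation}

\section{Representations with a flag}\label{flags}

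\begin{definition}
A \emph{flag type} is a chain $\dd=(0=d^0\leq d^1\leq\dots\leq d^s)$ of dimension vectors. We write $\Rep(\dd)$ for the vector space of representations on the spaces $\kk^{d^s_i}$ that preserve the coordinate subspaces $\kk^{d^j_i}$ for every $j$.
\end{definition}

We define three operations $\dd\mapsto\dd'$. Each changes only the entries at one vertex $i$, apart from the extra step added in (A).
\begin{enumerate}
\item[(R)] Let $i$ be a source. Put $v^j=d^j_i$ and $e^j=\sum_{i\to l}d^j_l$, where the sum is over arrows. Reverse the arrows at $i$ and replace $d^j_i$ by
\[c^j=\min_{l\geq j}(e^l-v^l)-\min_{l\geq0}(e^l-v^l).\]
\item[(A)] Let $i$ be a sink and $b\geq0$. Append the vector $d^s+b\,\underline{\dim}\,S_i$.
\item[(C)] Let $i$ be a sink and $a\geq0$. Put $c=\max(d^s_i-a,0)$ and replace $d^j_i$ by $\min(d^j_i,c)$.
\end{enumerate}
All three commute with multiplying $\dd$, $a$ and $b$ by a positive integer $r$.

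\begin{lemma}\label{operations}
Let $\dd'$ be obtained from $\dd$ by one of these operations, and let $\Omega'\subseteq\Rep(\dd')$ be dense and open. There is a dense open $\Omega\subseteq\Rep(\dd)$ such that, for every $V\in\Omega$, the following representation is isomorphic to a point of $\Omega'$:
\begin{enumerate}
\item[(R)] the reflection $\sigma_iV$;
\item[(A)] the sum $V\oplus S_i^b$;
\item[(C)] the cokernel of a general morphism $S_i^a\to V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(A) Since $i$ is a sink, $V\mapsto V\oplus S_i^b$ is an isomorphism $\Rep(\dd)\to\Rep(\dd')$.

(C) Let $\pi\colon\kk^{d^s_i}\to\kk^c$ be the projection to the first $c$ coordinates. It maps each space of the old flag onto the corresponding space of the new flag. Composing the arrows ending at $i$ with $\pi$ therefore gives a surjective linear map $\pi_*\colon\Rep(\dd)\to\Rep(\dd')$.

Let $G$ be the stabiliser of the flag at $i$. The pairs $(V,g)\in\Rep(\dd)\times G$ with $\pi_*(gV)\in\Omega'$ form a non-empty open set. Let $\Omega$ be its projection to $\Rep(\dd)$. We have $\pi_*(gV)\cong V/g^{-1}(\ker\pi)$, and the $G$-orbit of $\ker\pi$ is dense in its Grassmannian. So for $V\in\Omega$, the quotient of $V$ by a general subspace of $V_i$ of dimension $\min(a,d^s_i)$ is isomorphic to a point of $\Omega'$. This is the claim.

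(R) Let $E=\bigoplus_{i\to l}V_l$, with its flag $E^j$ of dimensions $e^j$. Write
\[\Rep(\dd)=R_0\times F,\qquad\Rep(\dd')=R_0\times F'.\]
Here $R_0$ records the arrows not meeting $i$, while $F$ and $F'$ are the spaces of flag-preserving maps $\varphi\colon V_i\to E$ and $\psi\colon E\to\kk^{c^s}$.

The map $V_i/V_i^j\to E/E^j$ induced by $\varphi$ is a block triangular matrix whose permitted entries are independent. Its general rank is the size of a largest matching of rows with columns through these entries. By the deficiency form of Hall's theorem, its kernel has dimension
\[\max_{l\geq j}\big((v^l-v^j)-(e^l-e^j)\big).\]
Hence $\dim\varphi^{-1}(E^j)=e^j+\max_{l\geq j}(v^l-e^l)$ for general $\varphi$. Subtracting the case $j=0$ gives
\[\dim(\im\varphi\cap E^j)=e^j-c^j.\]

The subspaces $L\subseteq E$ with $\dim(L\cap E^j)=e^j-c^j$ for all $j$ form a single orbit $\mathcal O$ of the stabiliser of the flag $E^\bullet$. We have just seen that $\mathcal O$ is non-empty. The quotient map by any $L\in\mathcal O$ shows that some $\psi$, and hence a general $\psi$, maps each $E^j$ onto $\kk^{c^j}$. For such $\psi$ we have $\ker\psi\in\mathcal O$.

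The maps $\varphi\mapsto\im\varphi$ and $\psi\mapsto\ker\psi$ are equivariant. We therefore obtain surjective morphisms to the irreducible variety $R_0\times\mathcal O$ from dense open subsets of $\Rep(\dd)$ and of $\Rep(\dd')$. If $V$ and $V'$ have the same image, then $\sigma_iV\cong V'$. The image of $\Omega'$ contains a dense open subset of $R_0\times\mathcal O$, and we take $\Omega$ to be its preimage.
\end{proof}

\section{Saturation for non-regular modules}\label{nonreg}

Consider objects
\[X=\bigoplus_{m\geq1}U_m^{a_m},\qquad Y=W\oplus\bigoplus_{m\geq1}U_m^{b_m},\]
where the sums are finite and $W$ is a preinjective module. We take $W=0$ if $Q$ is Dynkin.

By \eqref{directed}, the isotypic summands $W_1,\dots,W_s$ of $W$ can be ordered so that $\Ext^1(W_j,W_l)=0$ for $j\geq l$. Let $\dd_0$ be the flag type with $d^j=\underline{\dim}(W_1\oplus\dots\oplus W_j)$. A general point of $\Rep(\dd_0)$ has the rigid modules $W_j$ as its successive quotients. The extensions between them split, so that point is isomorphic to $W$.

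For $m\geq1$, define $\dd_m$ from $\dd_{m-1}$ by applying at the vertex $i(m)$ first (R), then (A) with $b=b_m$, and then (C) with $a=a_m$. Let $h_m$ be the entry at $i(m)$ of the last vector of $\dd_m$.

\begin{proposition}\label{sweep}
For all $m\geq1$ we have $\rho_{U_m}(X,Y)=\hom(U_m,Y)-h_m$. In particular, $(X,Y,U_m)$ is saturated.
\end{proposition}
\begin{proof}
Let $X_m$ and $Y_m$ be obtained from $X$ and $Y$ by omitting the summands $U_j$ with $j>m$. We prove the following by induction on $m$.

\smallskip
\emph{Let $\Omega\subseteq\Rep(\dd_m)$ be dense and open. For a dense set of $f\colon X_m\to Y_m$, the cone of $f$ is the sum of a point of $\Omega$ and of objects in the shifts $\cH_m[q]$ with $q\geq1$.}
\smallskip

For $m=0$ the cone is $W$, and the claim was shown above. Let $m\geq1$. By \eqref{directed}, a morphism $f\colon X_m\to Y_m$ is a pair consisting of $f'\colon X_{m-1}\to Y_{m-1}$ and $g\colon U_m^{a_m}\to Y_m$. Also by \eqref{directed}, Lemma~\ref{eliminate}(2) applies. It shows that $\cone f$ is the cone of the induced morphism
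\[\bar g\colon U_m^{a_m}\longrightarrow\cone(f')\oplus U_m^{b_m},\]
and that $g\mapsto\bar g$ is a surjective linear map.

Starting from $\Omega$, apply Lemma~\ref{operations} to (C), then (A), then (R). This gives a dense open set $\Omega_0\subseteq\Rep(\dd_{m-1})$. By induction, for a dense set of $f'$, the cone of $f'$ is the sum of some $V\in\Omega_0$ and positive shifts of objects of $\cH_{m-1}$.

Fix such an $f'$. By (S2), the target of $\bar g$ is the sum of $\sigma_{i(m)}V\oplus U_m^{b_m}$ and positive shifts of objects of $\cH_m$. The shifted summands receive no maps from $U_m$, by (S1). So $\cone f$ is the sum of these shifted summands, a shifted kernel, and the cokernel of a morphism $U_m^{a_m}\to\sigma_{i(m)}V\oplus U_m^{b_m}$ in $\cH_m$. For general $g$, this cokernel is isomorphic to a point of $\Omega$. The claim follows.

By \eqref{directed}, $\Hom(U_m,-)$ vanishes on the omitted summands and on $X_m[1]$. Hence $\rho_{U_m}(X,Y)=\rho_{U_m}(X_m,Y_m)$, and for $f\colon X_m\to Y_m$ the cokernel of $\Hom(U_m,f)$ is $\Hom(U_m,\cone f)$. By the claim and (S1), this space has dimension $h_m$ for a dense set of $f$. That set meets the open set on which the rank is maximal, which proves the formula.

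Replacing $X,Y$ by $X^r,Y^r$ multiplies $\dd_0$ and all the $a_m$ and $b_m$ by $r$. It therefore multiplies each $h_m$ by $r$.
\end{proof}

Applying a large power of $\tau$ moves any finite subset of $\cV$ to positive indices. If $Q$ is not Dynkin, it also keeps preinjective modules preinjective. We obtain the following.

\begin{corollary}\label{dynkin}
If $Q$ is Dynkin, every triple of objects of $\cD$ is saturated. Otherwise, $(X,Y,T)$ is saturated whenever $X$ and $T$ are preprojective modules and $Y$ is a module without regular summands.
\end{corollary}

\begin{proposition}\label{noregular}
Suppose $Q$ is not Dynkin and $N,M$ have no regular summands. Then \textup{(E2)} implies \textup{(E1)}.
\end{proposition}
\begin{proof}
Write $N=N_P\oplus N_I$ and $M=M_P\oplus M_I$, separating preprojective from preinjective summands. Suppose $N^r$ embeds in $M^r$. Then $N_I^r$ embeds in $M_I^r$, so there is a surjection $DM_I^r\to DN_I^r$ of preprojective modules over $Q^{\mathrm{op}}$. By Corollary~\ref{dynkin} with $T$ projective, a general morphism $DM_I\to DN_I$ is surjective.

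The kernels of morphisms $DM_I^r\to DN_I^r$ are preprojective, so they fall into finitely many isomorphism classes. Let $K_r$ be the one occurring on a dense set. For preprojective $T$, Corollary~\ref{dynkin} gives
\[\hom(T,K_r)=r\hom(T,DM_I)-\rho_T(DM_I^r,DN_I^r)=r\hom(T,K_1).\]
By \eqref{directed}, these numbers determine a preprojective module, so $K_r\cong K_1^r$. Put $C=DK_1$. Then $C$ is preinjective, there is an embedding $N_I\to M_I$ with cokernel $C$, and a dense set of morphisms $N_I^r\to M_I^r$ have cokernel $C^r$.

The embeddings $N^r\to M^r$ form a non-empty open set, so one of them restricts to a morphism in this dense set. It induces an embedding of $N_P^r$ in $(M_P\oplus C)^r$. By Corollary~\ref{dynkin} and \eqref{reduce}, $N_P$ embeds in $M_P\oplus C\cong M/N_I$. Since $\Ext^1(N_P,N_I)=0$, this embedding lifts to a morphism $N_P\to M$. Together with $N_I\to M$, the lift embeds $N$ in $M$.
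\end{proof}

\section{Saturation for regular modules}\label{reg}

In this section $Q$ is Euclidean.

\subsection{Morphisms within a tube}
Identify a tube $\cT$ with the nilpotent representations of an oriented cycle of length $p$. Then $\tau^{-1}$ rotates the cycle, and the arrows define a natural morphism $M\to\tau^{-1}M$. This is the transition morphism of \cite{BP}. Its $p$-fold composite is a natural nilpotent endomorphism $t$, which makes $\cT$ linear over $O=\kk[[t]]$.

If $A,B\in\cT$ are indecomposable, then $\Hom(A,B)$ and $\Ext^1(A,B)$ are cyclic $O$-modules. Indeed, each vertex space of $B$ is cyclic over $O$. Over the completed path algebra of the cycle, $A$ has a resolution by two indecomposable projectives. Hence $\Hom(A,B)$ is a submodule of a vertex space of $B$, and $\Ext^1(A,B)$ is a quotient of one.

\begin{lemma}\label{tube}
Let $X,Y$ be sums of shifts of objects of $\cT$, and let $T\in\cT$ be indecomposable. Replacing $X,Y$ by $X^r,Y^r$ multiplies the maximal rank of $\Hom(T,f)$ by $r$. The same holds for $\Hom(f,T)$.
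\end{lemma}
\begin{proof}
Decompose $X$ and $Y$ into indecomposables. In both cases we are considering maps
\[F\colon\bigoplus_jO/t^{\alpha_j}\longrightarrow\bigoplus_iO/t^{\beta_i}\]
whose entries range independently over submodules of $\Hom_O(O/t^{\alpha_j},O/t^{\beta_i})$. Lifting to $O$, the $(i,j)$ entry ranges over an ideal $t^{v_{ij}}O$. The dimension of the cokernel of $F$ is the least valuation of a maximal minor of the matrix $\big(\operatorname{diag}(t^{\beta_i})\mid F\big)$.

Form a bipartite graph on the rows and columns of this matrix. Join row $i$ to column $j$ of $F$ with weight $v_{ij}$, and to its own diagonal column with weight $\beta_i$. Let $\mu$ be the least weight of a matching that covers the rows. Every maximal minor has valuation at least $\mu$. Equality is attained if $F$ has entries $t^{v_{ij}}$ on an optimal matching and zeros elsewhere. So the least dimension of the cokernel is $\mu$.

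For $X^r,Y^r$, each row and column is repeated $r$ times. A matching covering the new rows projects to a multigraph in which rows have degree $r$ and columns have degree at most $r$. By K\"onig's edge-colouring theorem, this multigraph is a union of $r$ matchings, each covering the rows. The new minimum is therefore at least $r\mu$, and $r$ copies of an optimal matching attain it.
\end{proof}

\begin{proposition}\label{tubecone}
Let $Y\in\cT$, and let $X$ lie in $\cT$ or in $\cT[-1]$. If $Z$ is the general cone for $(X,Y)$, then $Z^r$ is the general cone for $(X^r,Y^r)$.
\end{proposition}
\begin{proof}
A tube has finitely many objects of each length, so general cones exist. If $X\in\cT$, then $\cone f$ is the sum of the cokernel and the shifted kernel of $f$, and both lie in $\cT$. By Auslander's theorem in $\cT$, they are determined by the ranks of $\Hom(f,T)$ and $\Hom(T,f)$ for $T\in\cT$. If $X\in\cT[-1]$, then $\cone f\in\cT$ and
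\[\hom(\cone f,T)=\hom(X[1],T)+\dim\ker\Hom(f,T).\]
In both cases Lemma~\ref{tube} gives the result.
\end{proof}

\subsection{Morphisms from a non-regular object}
A large power of $\tau^{-1}$ takes any object of $\add\cV$ to a preprojective module. Hence a rigid object of $\add\cV$, or of $\add\cV[1]$, is determined by its class in the Grothendieck group.

\begin{proposition}\label{mixed}
Let $X\in\add\cV$ be rigid and let $Y$ be a regular module. The general cone for $(X,Y)$ exists and has the form $C\oplus E$, where $C$ is a regular quotient of $Y$ and $E\in\add\cV[1]$ is rigid. Moreover:
\begin{enumerate}
\item if $Y$ lies in one tube, the general cone for $(X^r,Y^r)$ is $(C\oplus E)^r$;
\item if $X\neq0$ and $Y$ is a sum of quasi-simples from distinct homogeneous tubes, then $C=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Applying a power of $\tau^{-1}$, we may assume that $X$ is preprojective. Given $f\colon X\to Y$, let $I$ be the smallest regular submodule of $Y$ containing $\im f$. Put $C=Y/I$ and $E=\cone(X\to I)$. The kernel of $X\to I$ is preprojective. Its cokernel has no preprojective summand, and by the minimality of $I$ it has no non-zero map to a regular module, so it is preinjective. Hence $E\in\add\cV[1]$.

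The triangle $E\to\cone f\to C\to E[1]$ splits, because $\Ext^1(\mathcal R,\mathcal I)=0$. Thus $\cone f\cong C\oplus E$. There are finitely many possibilities for $C$ and for $E$, so the general cone exists. Choose $f$ to realise it.

We show that $E$ is rigid. Put $K=E[-1]$. After applying a further power of $\tau^{-1}$ to all the objects, $K$ is preprojective, and the triangle $K\to X\to I$ is a short exact sequence of modules. Consider the affine space of block triangular representations
\[\begin{pmatrix}K'&\zeta\\0&I\end{pmatrix},\]
where $K'$ is any representation with the dimension vector of $K$, and $\zeta$ is arbitrary. Since $X$ is rigid, the points isomorphic to $X$ form a non-empty open set. So a general $K'$ is the kernel of an epimorphism $X\to I$.

Such kernels are preprojective and fall into finitely many orbits. One of these orbits is therefore dense, and we may take $K'$ to be rigid. The resulting composite $X\to I\subseteq Y$ has cone $C\oplus K'[1]$. As $C\oplus K[1]$ is the general cone, $\hom(T,K)\leq\hom(T,K')$ for all modules $T$. Rigidity of $K'$ gives the opposite inequality. By Auslander's theorem, $K\cong K'$, so $E$ is rigid.

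(1) Let $Y\in\cT$, and let $C_r\oplus E_r$ be the general cone for $(X^r,Y^r)$. For indecomposable $T\in\cT$ we have $\Hom(E_r,T)=0=\Hom(X[1],T)$. Hence $\hom(C_r,T)$ is the least dimension of $\ker\Hom(f,T)$ over $f\colon X^r\to Y^r$.

Let $X\to(Y\oplus T)^k$ have as its components a basis of $\Hom(X,Y\oplus T)$. Let $\bar X\in\cT$ be the smallest regular submodule containing the image. The restriction map $\Hom(\bar X,Y\oplus T)\to\Hom(X,Y\oplus T)$ is surjective by construction and injective by minimality. We can therefore replace $X$ by $\bar X$ when computing $\hom(C_r,T)$. Lemma~\ref{tube} gives $\hom(C_r,T)=r\hom(C,T)$, so $C_r\cong C^r$. Now $E_r$ and $E^r$ are rigid and have the same class, so they are isomorphic.

(2) A general $f$ has a non-zero component in each summand of $Y$. Every regular submodule of $Y$ is a sum of some of these summands, so $I=Y$.
\end{proof}

\section{The marriage theorem}\label{euclid}

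We continue with a Euclidean quiver. Cones can now vary in families, since new homogeneous summands may appear. We record only the number of such summands.

Fix a finite set $\Sigma$ of tubes containing all the non-homogeneous ones, and call the remaining tubes \emph{spare}.

\begin{definition}
An object of $\cD$ is \emph{plain} if it has the form $Z_0\oplus Z_1$, where $Z_0$ has no summand in a shift of a spare tube and $Z_1$ is a sum of shifts of quasi-simples from pairwise distinct spare tubes. Its \emph{type} consists of the isomorphism class of $Z_0$ and the number of summands of $Z_1$ in each degree. A pair $(X,Y)$ is plain if $X\oplus Y$ is plain.
\end{definition}

Types can be added, shifted and multiplied by positive integers. For a plain pair, $\hom(X,Y)$ depends only on the types $x,y$. This is because different tubes are orthogonal, and the dimension of the space of maps between a shift of an object of $\cV$ and a spare quasi-simple is determined by the Euler form and $\delta$. We write $\hom(x,y)$ for this number. It is additive in each variable.

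\begin{proposition}\label{cones}
For all types $x,y$ there is a type $z$ with the following property. Let $r\geq1$, let $(X,Y)$ be a plain pair of types $rx,ry$, and let $F$ be a finite set of spare tubes that do not occur in $X\oplus Y$. Then, for a dense set of $f\in\Hom(X,Y)$, the cone of $f$ is plain of type $rz$ and no tube of $F$ occurs in it.
\end{proposition}
\begin{proof}
We use induction on $\hom(x,y)$, for $Q$ and $Q^{\mathrm{op}}$ together. If $\hom(x,y)=0$, the cone is $Y\oplus X[1]$ and we are done.

Divide a plain object into \emph{blocks} of three kinds: an isotypic summand in some $\cV[q]$; the whole part in $\cT[q]$, for some $\cT\in\Sigma$; and the whole spare part in one degree. This division depends only on the type. A block of $Y$ that receives no map from $X$ splits off every cone. So, after a shift, does a block of $X$ with no map to $Y$. We set these blocks aside and add their spare tubes to $F$.

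\emph{Reduction to single blocks.} Suppose $Y$ has at least two blocks. The indecomposable objects lie in $\tau$-stable layers
\[\dots,\ \cV[q],\ \mathcal R[q],\ \cV[q+1],\ \dots\]
and there are no non-zero maps to an earlier layer. Consider the earliest layer in which $Y$ has a summand. If it is $\cV[q]$, let $Y_1$ be the block of the object $U_m[q]$ with the largest $m$. If it is $\mathcal R[q]$, let $Y_1$ be any block in it. Write $Y=Y_1\oplus Y_2$, and correspondingly $y=y_1+y_2$.

By \eqref{directed} and the orthogonality of tubes, $\Hom(Y_2,\tau Y_1)=0$. So $\Hom(Y_1,Y_2[1])=0$ by \eqref{serre}. Both $\hom(x,y_1)$ and $\hom(x,y_2)$ are positive, so both are smaller than $\hom(x,y)$.

By induction there is a type $x'$, independent of $r$, such that $X'=\cone(f_1)[-1]$ is plain of type $rx'$ for a dense set of $f_1\colon X\to Y_1$. We may require that $X'$ avoids $F$ and the spare tubes of $Y_2$, so that $(X',Y_2)$ is a plain pair. By Lemma~\ref{eliminate}(1), the map $\Hom(X,Y_2)\to\Hom(X',Y_2)$ is surjective. Taking $r=1$ gives
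\[\hom(x',y_2)\leq\hom(x,y_2)<\hom(x,y).\]
Let $z$ be the type given by induction for $(x',y_2)$. For each $f_1$ as above, Lemma~\ref{eliminate}(1) shows that $\cone(f_1,f_2)$ has the required form for a dense set of $f_2$. This proves the statement for $(x,y)$.

If $X$ has at least two blocks, we apply the same argument after dualising. It remains to treat single blocks $X,Y$ with $\Hom(X,Y)\neq0$.

\emph{Both blocks are non-regular.} After a shift and a power of $\tau$, we have $X=U_m^{ra}$ with $m\geq1$, and $Y=S^{rb}$ with $S$ indecomposable and rigid. As $\Hom(U_m,S)\neq0$, (S1) shows that $S\in\cH_m$. We work in $\cH_m=\rep Q_m$, whose tubes are those of $Q$. Put $i=i(m)$ and $c=\min(a,b\dim S_i')$, where $S_i'$ denotes the vector space of $S$ at $i$.

A general $f$ has kernel $U_m^{r(a-c)}$. The orbit of $Y$ is dense, so Lemma~\ref{operations}(C) applies to $Y$ with a flag of one step. It shows that the cokernel of a general $f$ is isomorphic to a point of any prescribed dense open set of representations of dimension
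\[r\,(b\,\underline{\dim}\,S-c\,\underline{\dim}\,U_m).\]
Theorem~\ref{kac}, with the tubes of $\Sigma\cup F$ excluded, gives the type $z$. Note that a rigid module has no summand in a homogeneous tube.

\emph{Exactly one block is regular.} By duality we may assume that it is $Y$. After a shift, $X\in\add\cV$, and then $Y$ lies in degree zero. If $Y$ lies in a tube of $\Sigma$, we use Proposition~\ref{mixed}(1). If $Y$ is spare, Proposition~\ref{mixed}(2) shows that the general cone is the rigid object of $\add\cV[1]$ with class $[Y]-[X]$. This class is $r$ times a class depending only on $x$ and $y$, so the cone is the $r$-th power of the cone for $r=1$.

\emph{Both blocks are regular.} Since the pair is plain and $\Hom(X,Y)\neq0$, both lie in shifts of the same tube of $\Sigma$. Proposition~\ref{tubecone} applies.
\end{proof}

\begin{theorem}\label{saturated}
If $Q$ is Dynkin or Euclidean, every triple $(X,Y,T)$ of objects of $\cD$ is saturated.
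\end{theorem}
\begin{proof}
The Dynkin case is Corollary~\ref{dynkin}. In the Euclidean case, choose $\Sigma$ to contain every tube occurring in $X\oplus Y\oplus T$. Then $(X^r,Y^r)$ is a plain pair for all $r$. By Proposition~\ref{cones}, the minimum of $\hom(T,\cone f)$ over $f\colon X^r\to Y^r$ is $r$ times the minimum for $r=1$. By \eqref{les},
\[\rho_T(X^r,Y^r)+\rho_{T[-1]}(X^r,Y^r)=r\rho_T(X,Y)+r\rho_{T[-1]}(X,Y).\]
Each term on the left is at least the corresponding term on the right, so they are equal.
\end{proof}

We can now prove the result stated in the introduction.

\begin{theorem}[Marriage theorem]\label{main}
Suppose that $Q$ is Dynkin or Euclidean, or that neither $N$ nor $M$ has a regular summand. Then \textup{(E1)--(E4)} are equivalent. If $Q$ is wild, then some pair $N,M$ satisfies \textup{(E2)--(E4)} but not \textup{(E1)}.
\end{theorem}
\begin{proof}
By Lemma~\ref{numerical}, we need only compare (E1) with (E2), and (E1) clearly implies (E2). For Dynkin and Euclidean quivers, the converse follows from Theorem~\ref{saturated} and \eqref{reduce}. For the remaining quivers, and modules without regular summands, it is Proposition~\ref{noregular}.

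Section~\ref{wild} gives a pair satisfying (E2) but not (E1) over the Kronecker quiver $K_3$ with three arrows. Every wild acyclic quiver $Q$ is strictly wild, so there is a fully faithful exact functor $\rep K_3\to\rep Q$ \cite{SS}. Such a functor preserves and reflects monomorphisms, so it carries this pair to one over $Q$ with the same properties.
\end{proof}

\section{Comparison with prior results}\label{compare}

Let $A$ be the indecomposable object of length $k$ in a tube with quasi-simple socle $S$, and put $B=A/S$. For $N$ in that tube, $\hom(A,N)-\hom(B,N)$ counts the summands of $N$ with socle $S$ and length at least $k$. These instances of (E4) are the inequalities behind the canonical injections of \cite{BP}, and the corresponding instances in type $A$ are those of \cite{BL}. Theorem~\ref{main} shows that the full family (E4) is sufficient, for all tame quivers and for modules with summands in any of the components.

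For Dynkin quivers, Proposition~\ref{sweep} gives a test that uses only the multiplicities of the indecomposable summands. Apply $\tau^q$, with $q$ large enough to move the summands of $N$ and $M$ and all the $P_i$ to positive indices, and run the recursion. Then $N$ embeds in $M$ if and only if
\[h_m=\dim M_i-\dim N_i\qquad\text{whenever }U_m=\tau^qP_i.\]

The hardness result of \cite{IKS} for arbitrary algebras may be compared with the following consequence.

\begin{corollary}
Given a Dynkin or Euclidean acyclic quiver and representations $N,M$ described by rational matrices, one can decide in deterministic polynomial time whether $N$ embeds in $M$.
\end{corollary}
\begin{proof}
An embedding exists over $\mathbb Q$ if and only if one exists over $\overline{\mathbb Q}$, since injectivity is an open condition on a rational vector space. Compute a basis of $\Hom(N,M)$. Condition (E3) at the vertex $i$ says that the space of maps $f_i$ has non-commutative rank $\dim N_i$. This can be decided in deterministic polynomial time \cite{IQS2}.
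\end{proof}

\section{Examples}\label{examples}

\subsection{The recursion}
For the Kronecker quiver with two arrows, $\Hom(U_a,U_m)$ is the space of binary forms of degree $a-m$. Take $X=U_3^2$ and $Y=U_1\oplus U_4$. The recursion gives
\[(h_1,\dots,h_5)=(1,2,1,1,2).\]
This is the start of the Hilbert function of the sum of two graded $\kk[x,y]$-modules: the quotient by two general quadrics, and a free module generated three degrees later.

At $m=5$, after omitting repeated steps of the flag, we have $v=(0,1,1)$ and $e=(0,0,2)$. Operation (R) gives $c=(0,0,2)$. Using only the last entries would give the wrong value $2-1=1$, so the flags cannot be dispensed with.

\subsection{A wild quiver}\label{wild}
This example comes from the familiar space of skew-symmetric $3\times3$ matrices; compare \cite{CB,MR}. Let $N$ be the projective representation of $K_3$ with dimension vector $(1,3)$. Let $M$ have $\kk^3$ at both vertices, with arrows $v\mapsto\epsilon_j\times v$, where $\epsilon_1,\epsilon_2,\epsilon_3$ is the standard basis.

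A morphism $N\to M$ is given by a vector $v\in\kk^3$. At the sink it is the map $u\mapsto u\times v$, which is singular. So $N$ does not embed in $M$.

A morphism $N^2\to M^2$ is given by three $2\times2$ matrices $B_1,B_2,B_3$. Its component at the sink is
\[\begin{pmatrix}0&B_3&-B_2\\-B_3&0&B_1\\B_2&-B_1&0\end{pmatrix}.\]
Take $B_3$ to be the identity, so that the morphism is injective at the source. The Schur complement of the upper left $4\times4$ block is, up to sign, $B_1B_2-B_2B_1$. This is invertible when $B_1$ and $B_2$ are the two off-diagonal matrix units. So $N^2$ embeds in $M^2$.

\subsection{A small field}
Some assumption on the field is needed, as was already noted in \cite{MR}. Let $Q$ have type $D_4$ with the central vertex as its source, and let $N$ be the projective module at that vertex. Let $M$ have $\kk^2$ at the centre and $\kk$ at the other vertices, with arrows given by the linear forms $x$, $y$ and $x+y$.

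An embedding of $N$ in $M$ is a vector on which none of the three forms vanishes. There is no such vector over $\mathbb F_2$. There is one over $\mathbb F_4$, and restricting scalars gives an embedding of $N^2$ in $M^2$ over $\mathbb F_2$.

\end{document}
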